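\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact reproduction of single-vehicle highway data by a cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cellular automata with anticipation and brake lights describe single-vehicle
data of highway traffic approximately. We show that the agreement can be made
exact. The input consists of joint histograms of velocity and gap for any number
of traffic states with separate velocity ranges. The main assumption is that the
gap left after one time step increases stochastically with the velocity. We
construct one automaton with nearest-neighbour interactions which reproduces
each of these histograms at the corresponding density, and with it the
time-headway distribution and the optimal-velocity curve of that state. The
automaton is free of accidents and obeys any prescribed bound on acceleration
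and braking. Its stationary state is unique and is given in closed form. All
results are derived analytically.
\end{abstract}

\maketitle

Cellular automata (CA) are a standard tool for simulating highway traffic and,
as driven lattice gases, a testing ground for non-equilibrium
physics~\cite{review}. The Nagel-Schreckenberg (NaSch) model~\cite{nasch}
accounts for the shape of the fundamental diagram and for spontaneous jams, and
a slow-to-start rule adds metastable states~\cite{vdr}. Single-vehicle
measurements~\cite{neubert} are a harder test, since the time-headway
distribution and the mean velocity at a given gap (OV curve) change from one
traffic state to another. The brake-light (BL) model of Knospe, Santen,
Schadschneider and Schreckenberg~\cite{bl,test} was designed to pass this test.
Its simulations agree well with the data in free flow, synchronized flow and
stop-and-go traffic. Some deviations remain, e.g.\ artificial peaks in the
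time-headway distributions, and the model allows arbitrarily hard braking.

Later CA have added speed adaptation~\cite{kkw}, refined brake-light
rules~\cite{jiangwu}, limited deceleration~\cite{lee} and oscillating
gaps~\cite{tian} (for a review, including accident-free variants,
see~\cite{tianreview}). Recent work treats the statistical calibration of
stochastic models~\cite{zhou} and the learning of CA rules~\cite{bragone}. In
these approaches the agreement with data is approximate and is assessed
numerically. Exact stationary states are known for the NaSch model with
$v_{max}=1$~\cite{ssni} and for certain multi-speed
processes~\cite{furtlehner}; a pair ansatz has recently been proposed for the
slow-to-start model~\cite{dai}. Inverse problems have been solved for the gaps
alone, by inferring an interaction potential~\cite{krbalek} or by designing
hopping rates for a factorized or pair-factorized state~\cite{emz,waclaw}. They
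do not allow one to prescribe how velocity and gap depend on each other. To our
knowledge no traffic CA has been shown to reproduce prescribed joint
distributions of the two, even for a single traffic state.

Here we construct such a CA. We keep the two criteria of~\cite{bl}, microscopic
agreement with data and a local discrete dynamics, and add three more. The
agreement should be exact. Acceleration and braking should be bounded without
causing accidents. Finally, one set of rules should serve all traffic states,
and the state should be selected by the density alone. The last criterion
excludes the trivial solution of frozen platoons which merely store the data in
their initial condition.

The driving strategy has four ingredients:
\begin{itemize}
\item[(i)] Each driver keeps track of the point at which his car could come to
rest. This stopping point never moves backwards.
\item[(ii)] He displays his intended velocity to the follower, by a signal which
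acts as a brake light with several levels.
\item[(iii)] He advances his stopping point by a random step, keeping it behind
the stopping point of his predecessor.
\item[(iv)] The car follows its stopping point smoothly.
\end{itemize}

Car $n$ has position $x_n$, velocity $v_n$ and length $l$, and it follows car
$n+1$ at the gap $d_n=x_{n+1}-x_n-l$. It also carries an integer stopping point
$y_n$, a signal $b_n\in\{0,\dots,V\}$, where $V=v_{max}\ge1$, and its last $m$
steps $w_n\in\{0,\dots,V\}$. Initially the cars stand at arbitrary
non-overlapping integer positions with arbitrary signals, so that $y_n=x_n$ and
all past steps are zero. The rules contain two matrices $Q_{ij}(w)$ and
$W_{ij}(r)$, specified below, and their convolution
$F_{ij}(D)=\sum_{k,w}Q_{ik}(w)W_{kj}(D-w)$. All cars are updated in parallel,
with independent random numbers:
\begin{enumerate}
\item[0.] Determination of the effective gap:\\
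$D=D_n(t)=y_{n+1}(t)-y_n(t)-l$,\quad $i=b_n(t)$,\quad $j=b_{n+1}(t)$.
\item[1.] Choice of signal and step:\\
$b_n(t+1)=k$ and $w_n(t+1)=w$ with probability
\begin{equation}
\frac{Q_{ik}(w)\,W_{kj}(D-w)}{F_{ij}(D)} .
\label{rule}
\end{equation}
If $F_{ij}(D)=0$, which happens only at large gaps, then $k=w=V$.
\item[2.] Motion of the stopping point:\\
$y_n(t+1)=y_n(t)+w_n(t+1)$.
\item[3.] Velocity adaptation:\\
$v_n(t+1)=\frac1m\sum_{\tau=0}^{m-1}w_n(t+1-\tau)$.
\item[4.] Car motion:\\
$x_n(t+1)=x_n(t)+v_n(t+1)$.
\end{enumerate}
Positions and velocities are multiples of $1/m$ cell. The time step is
arbitrary. With $0.25$~s and cells of $0.375$~m, for instance, $V=20$ corresponds
to $108$~km~h$^{-1}$, and $m=40$ limits acceleration and braking to
$3$~m~s$^{-2}$.

The matrices depend on numbers $e_0<e_1<\dots<e_V$ and
$\gamma_0,\dots,\gamma_V>0$. Let $f=(f_0,\dots,f_V)$ be a family of probability
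distributions on $\{0,\dots,R\}$, with cumulative distributions
$f_i^\le(r)=\sum_{r'\le r}f_i(r')$. We put
\begin{equation}
H[f]_{ij}(r)=\gamma_j\,\frac{f_i^\le(r)-f_j^\le(r)}{e_j-e_i}\quad(i\ne j),
\qquad
H[f]_{ii}(r)=f_i(r)-\sum_{j\ne i}H[f]_{ij}(r).
\label{H}
\end{equation}
Thus $\sum_jH_{ij}(r)=f_i(r)$ and $\gamma_iH_{ij}(r)=\gamma_jH_{ji}(r)$. The
family is called \emph{ordered} if all $f_i(r)$ are positive and
$f_i^\le(r)>f_j^\le(r)$ for $i<j$ and $0\le r<R$. We choose an ordered family
$a$ with $R=V$ and an ordered family $g$ with $R=M\ge2$, and set
\begin{equation}
Q=H[a],\qquad W=H[g].
\end{equation}
The coupling between the signal levels is restricted by
\begin{equation}
\Gamma:=\max_i\sum_{j\ne i}\frac{\gamma_j}{|e_j-e_i|}
<\min_{i,w,r}\{a_i(w),\,g_i(r)\}.
\label{Gamma}
\end{equation}
It follows from (\ref{H}) and (\ref{Gamma}) that, for all $i$ and $j$,
\begin{equation}
Q_{ij}(w)>0\ \ (0\le w<V),\qquad Q_{ii}(V)>0,\qquad
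W_{ij}(r)>0\ \ (0\le r<M),\qquad W_{ii}(M)>0,
\label{signs}
\end{equation}
and that all other entries vanish.

Several ingredients are known from other contexts. Safety conditions based on
stopping distances are familiar from the model of Gipps~\cite{gipps}, and the
signal generalizes the brake light of~\cite{bl}. Probabilities of the form
(\ref{rule}) occur, without signals, in factorized mass transport~\cite{emz}.
With commuting matrices they occur in probabilistic CA which have a Markovian
stationary state (see~\cite{casse} and references therein). The generating
functions of (\ref{H}) turn out to be, up to a rescaling and a change of basis,
the commuting matrices of Shastry~\cite{shastry} and of Owusu, Wagh and
Yuzbashyan~\cite{owusu}, which describe a sector of the Gaudin magnet. Related
divided differences govern Markovian solutions of conservation
laws~\cite{menon}. Our observation is that the free entries of these matrices can
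be taken to be generating functions of arbitrary gap distributions. Positivity
then amounts to stochastic order, and the inverse problem becomes solvable.

Let us go through the rules one by one.
\begin{enumerate}
\item[0.] The effective gap is the distance between two stopping points. It
exceeds $d_n$ when the predecessor needs more room to stop than the follower.
This is the anticipation in our model.
\item[1.] By (\ref{signs}), $F_{ij}(D)>0$ for $0\le D<V+M$, and every car with
$D\ge V+M$ takes the step $V$. Beyond $D=V+M$ the predecessor has no influence.
In all cases $0\le w\le\min(V,D)$.
\item[2.] The new effective gap is $D_n-w_n+w_{n+1}\ge0$. The variables
$(b_n,D_n)$ form a Markov chain on their own, which does not depend on $m$.
\item[3.] We have $0\le v_n\le V$ and
$|v_n(t+1)-v_n(t)|=|w_n(t+1)-w_n(t+1-m)|/m\le V/m$.
\item[4.] By induction $x_n(t)=\frac1m\sum_{\tau=0}^{m-1}y_n(t-\tau)$, where
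$y_n(t)=y_n(0)$ for $t<0$. If all further steps vanish, the car therefore comes
to rest at $y_n$. Moreover
\begin{equation}
d_n(t)-v_n(t+1)=\frac1m\sum_{\tau=0}^{m-1}
\bigl[D_n(t-\tau)-w_n(t+1-\tau)\bigr]\ge0,
\label{safe}
\end{equation}
so that accidents are impossible.
\end{enumerate}

We now specify what is measured. For a car in a given time step we record the
velocity $v=v_n(t+1)$ and the gap $d=d_n(t)$, both rounded down to whole cells.
The record is labelled by $i=\lfloor v\rfloor$ and by the surplus gap
$r=\lfloor d\rfloor-\lfloor v\rfloor$. The velocities $0,\dots,V$ are divided
into consecutive non-empty ranges $I_1,\dots,I_K$, in increasing order. For
$K=3$ one may think of stop-and-go, synchronized and free traffic. A \emph{data
set} $P=(P_1,\dots,P_K)$ consists of one normalized histogram for each range,
\begin{equation}
P_s(i,r)=\mu_i\,g_i(r),\qquad i\in I_s,\quad 0\le r\le M,\qquad
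\sum_{i\in I_s}\mu_i=\sum_rg_i(r)=1 .
\label{data}
\end{equation}
It is \emph{admissible} if all $\mu_i$ are positive, the family
$(g_0,\dots,g_V)$ is ordered, and each mean gap $\sum_{i,r}(i+r)P_s(i,r)$ is
less than $V+M-1$. The essential condition is the order: small surplus gaps are
less frequent at higher velocity. No functional form is assumed for the
histograms.

\medskip
\noindent\textbf{Theorem.} \emph{For every admissible data set, every integer
$m\ge1$ and every $\delta>0$ there are parameters $a,g,e,\gamma$ and densities
$\rho_1,\dots,\rho_K$ with the following properties.}
\begin{itemize}
\item[(a)] \emph{There are no accidents, and no velocity changes by more than
$V/m$ in one time step.}
\item[(b)] \emph{On a ring with $N\ge2$ cars and mean gap below $V+M-1$, the
signals, gaps and velocities have a unique stationary state. It is approached
from every initial condition.}
\item[(c)] \emph{In the stationary state at density $\rho_s$, for $N\to\infty$,
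the recorded velocity lies in $I_s$ with probability at least $1-\delta$, and}
\begin{equation}
{\rm Prob}\bigl(\lfloor v\rfloor=i,\ \lfloor d\rfloor=i+r\ \big|\
\lfloor v\rfloor\in I_s\bigr)=P_s(i,r)
\label{main}
\end{equation}
\emph{holds exactly for all $i\in I_s$ and $0\le r\le M$. The mean gap
$1/\rho_s-l$ is below $V+M-1$ and differs from that of $P_s$ by less than
$\delta$.}
\end{itemize}
\medskip

For $K=1$ the conditioning in (\ref{main}) is void. Part (a) has been shown
above. We first solve the model for general parameters, which gives (b) and the
fundamental diagram, and then choose the parameters so that (c) holds.

The solution rests on the relation
\begin{equation}
F_{ij}(D)=\sum_{k,w}Q_{ik}(w)W_{kj}(D-w)=\sum_{k,w}W_{ik}(D-w)Q_{kj}(w).
\label{commute}
\end{equation}
To prove it we use generating functions $\hat f_i(z)=\sum_rf_i(r)z^r$, and
likewise for matrices. The matrix $\hat H[f]$ has row sums $\hat f_i$ and
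off-diagonal entries $\gamma_j(\hat f_j-\hat f_i)/[(z-1)(e_j-e_i)]$. For real
$z\ne1$ the equation
\begin{equation}
\sum_j\gamma_j\phi_j=z-1,\qquad \phi_j=\frac1{\lambda-e_j},
\label{secular}
\end{equation}
has $V+1$ real roots $\lambda$, one between any two neighbouring $e_j$ and one
outside $[e_0,e_V]$. Since $\phi_j-\phi_i=(e_j-e_i)\phi_i\phi_j$, each root
gives
\begin{equation}
(\hat H\phi)_i=\hat f_i\phi_i+\frac{\phi_i}{z-1}\sum_j\gamma_j\phi_j
(\hat f_j-\hat f_i)=\Lambda_f\,\phi_i,\qquad
\Lambda_f=\frac{\sum_j\gamma_j\phi_j\hat f_j(z)}{\sum_j\gamma_j\phi_j}.
\label{eigen}
\end{equation}
These eigenvectors (cf.~\cite{owusu}) are the columns of a Cauchy matrix and
hence form a basis. They do not depend on $f$. Thus all $\hat H[f]$ commute, and
comparing powers of $z$ in $\hat Q\hat W=\hat W\hat Q$ yields (\ref{commute}).

On a ring the sum $S=\sum_nD_n=\sum_nd_n$ is conserved. We claim that the weight
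\begin{equation}
\prod_{n=1}^NF_{b_nb_{n+1}}(D_n),\qquad \sum_nD_n=S,
\label{weight}
\end{equation}
is stationary. Denote the new variables by primes and put $r_n=D_n-w_n$, so that
$D_n'=r_n+w_{n+1}$. The product of (\ref{weight}) and the probabilities
(\ref{rule}) is
\[
\prod_nQ_{b_nb_n'}(w_n)\,W_{b_n'b_{n+1}}(r_n)
=\prod_nW_{b_n'b_{n+1}}(D_n'-w_{n+1})\,Q_{b_{n+1}b_{n+1}'}(w_{n+1}).
\]
For a given new configuration the pairs $(b_{n+1},w_{n+1})$ can be summed over
independently. By (\ref{commute}) the result is
$\prod_nF_{b_n'b_{n+1}'}(D_n')$, as claimed.

For uniqueness let $S<N(V+M-1)$. We call an effective gap short if
$D\le V+M-1$, and long otherwise. By (\ref{signs}) a car with a short gap can,
with positive probability, keep its signal and choose any splitting $D=w+r$ with
$0\le w\le V$ and $0\le r\le M-1$. If $w<V$ it can also choose any new signal.
Let $\Omega$ be the set of configurations in which all gaps are short.

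First, $\Omega$ can be reached from everywhere. Let all cars with short gaps
take $w=\max(0,D-M+1)$. Then short gaps stay short and long gaps do not grow.
Some car has $D\le V+M-2$ and so takes $w<V$. The gap of its follower is either
long and shrinks, or it is short and becomes at most $V+M-2$. In the second case
the argument can be repeated with the follower. Hence, as long as there are long
gaps, one of them shrinks within $N$ steps.

Second, any two configurations in $\Omega$ are connected. We regard $w_n$ and
$r_n$ as the contents of boxes with capacities $V$ and $M-1$. The next gap of
car $n$ consists of the boxes $r_n$ and $w_{n+1}$ and may be split anew. So the
$w$-boxes are handed backwards around the ring, and cells can be exchanged
whenever a $w$-box meets an $r$-box. In a round of $N$ steps every $w$-box meets
every $r$-box and returns to its car. In one round we can therefore move a cell
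from any non-empty box to any non-full box of the other kind. A transfer between
boxes of the same kind takes two rounds and an intermediate box of the other
kind, which first receives a cell and then gives it up, or conversely if it is
full. This connects all fillings with total $S$, and hence all short gap
configurations with given signals. In particular any chosen car can be given a
gap $D\le V+M-2$, after which it can take any signal.

Third, since $M\ge2$ there is a filling with $w_n=\min(V,\lfloor S/N\rfloor)$
for all $n$. It leaves the configuration unchanged. The finite Markov chain
$(b_n,D_n)$ thus has exactly one closed class, and this class is aperiodic.
Consequently the chain converges to the normalized weight (\ref{weight}). The
gaps and velocities of the cars are functions of its last $m$ steps, which
proves (b).

Next we take the thermodynamic limit. For $z>0$ let $\lambda$ be the root of
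(\ref{secular}) outside $[e_0,e_V]$; the case $z=1$ is understood as the limit
$\lambda\to\infty$. All $\phi_i$ then have the same sign, and $\Lambda_f$ is a
weighted average of the $\hat f_j(z)$. For $f=a,g$ we define
\begin{equation}
H^z_{ij}(r)=H_{ij}(r)\,\frac{z^r\phi_j}{\Lambda_f\,\phi_i},\qquad
p_i=\frac{\gamma_i\phi_i^2}{\sum_j\gamma_j\phi_j^2}.
\label{tilt}
\end{equation}
This gives matrices $Q^z$ and $W^z$, with convolution $F^z$. By (\ref{eigen})
they are transition probabilities from $i$ to $(j,r)$. Since $p_iH^z_{ij}(r)$ is
symmetric in $i$ and $j$, they leave $p$ invariant. Replacing $Q,W,F$ by
$Q^z,W^z,F^z$ changes neither the rule (\ref{rule}) nor the normalized weight
(\ref{weight}). Let $\bar d(z)=\sum_{i,j,D}p_iF^z_{ij}(D)\,D$, and let
$N\to\infty$ with $S-N\bar d(z)$ bounded.

We need the local limit theorem for the $N$-fold convolution $Z_N(i,j;S)$ of
$F^z$, and recall its short proof. Consider the matrix
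$T(\omega)=\sum_DF^z(D)e^{{\rm i}\omega D}$. All entries of $F^z(0)$ and
$F^z(1)$ are positive. Hence the absolute row sums of $T(\omega)$ are at most
$1-c\omega^2$ for $|\omega|\le\pi$, with some $c>0$. Near $\omega=0$ the leading
eigenvalue is simple and equals
$\exp[{\rm i}\bar d\omega-\sigma^2\omega^2/2+O(\omega^3)]$, where
$\sigma^2\ge2c$. The corresponding projector tends to the matrix with entries
$p_j$. Rescaling $\omega$ by $\sqrt N$ and using dominated convergence, we get
\[
\sqrt N\,Z_N(i,j;S)=\sqrt N\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\,
e^{-{\rm i}\omega S}\,[T(\omega)^N]_{ij}\ \longrightarrow\
\frac{p_j}{\sqrt{2\pi\sigma^2}} .
\]
On the ring the probability of $b_1,D_1,\dots,D_k,b_{k+1}$ is
\begin{equation}
\frac{Z_{N-k}(b_{k+1},b_1;S-D_1-\dots-D_k)}{\sum_iZ_N(i,i;S)}
\prod_{n=1}^kF^z_{b_nb_{n+1}}(D_n)\ \longrightarrow\
p_{b_1}\prod_{n=1}^kF^z_{b_nb_{n+1}}(D_n).
\label{limit}
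\end{equation}
The stationary state is thus a Markov chain along the road, with a finite
correlation length. Together with (\ref{rule}) this shows that the variables of
one time step are generated alternately by $Q^z$ and $W^z$:
\begin{equation}
b_n\sim p,\qquad b_n\ \xrightarrow{\ Q^z\ }\ (b_n',w_n),\qquad
b_n'\ \xrightarrow{\ W^z\ }\ (b_{n+1},r_n),\qquad
b_{n+1}\ \xrightarrow{\ Q^z\ }\ (b_{n+1}',w_{n+1}),\ \dots
\label{zigzag}
\end{equation}

The fundamental diagram follows at once. We sum over $b_n$, using the symmetry
of $p_iQ^z_{ij}$, and over $b_{n+1}$. With
$\phi_j-\phi_i=(e_j-e_i)\phi_i\phi_j$ this gives
\begin{equation}
{\rm Prob}(w_n=w,\,r_n=r)=\sum_kp_k\,a^z_k(w)\,g^z_k(r),\qquad
f^z_k(r)=\frac{z^r}{\Lambda_f}\Bigl[f_k(r)+\sum_j\gamma_j\phi_j
\bigl(f_k^\le(r)-f_j^\le(r)\bigr)\Bigr].
\label{joint}
\end{equation}
The averaging in rule 3 does not alter mean values. For every $m$, density and
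flow are therefore given in parametric form by
\begin{equation}
\rho=\frac1{l+\bar d},\qquad J=\rho\,\bar v,\qquad
\bar v=\sum_{k,w}w\,p_ka_k^z(w),\qquad
\bar d=\bar v+\sum_{k,r}r\,p_kg_k^z(r).
\label{fd}
\end{equation}

We come to the calibration. For the steps we take
\begin{equation}
a_i(w)=(1-\epsilon)\,\delta_{iw}+\frac{\epsilon}{V+1}
\Bigl[1+\frac{(2i-V)(2w-V)}{2V^2}\Bigr],\qquad 0<\epsilon\le\tfrac14 .
\label{a}
\end{equation}
We have $a_i(w)\ge\epsilon/(2V+2)$, and the family is ordered because
$\sum_{w'\le w}(2w'-V)=-(w+1)(V-w)$.

For $K=m=1$ the calibration is explicit. In this case $v=w_n$ and
$d=w_n+r_n$. At $z=1$ equation (\ref{joint}) reads
$P_1(w,r)=\sum_kp_ka_k(w)g_k(r)$, with $p_k\propto\gamma_k$. This is a linear
system for the products $p_kg_k(r)$. Its matrix $a_k(w)$ tends to the identity
as $\epsilon\to0$, so for small $\epsilon$ the solution exists and is positive
and ordered. The $e_i$ and a common factor of the $\gamma_i$ remain free,
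subject only to (\ref{Gamma}). They control how often the signals change,
without affecting the histogram.

In the general case we use the $e_i$ to separate the traffic states. Let $B$ be
the set of data sets $\theta$ whose entries differ from those of $P$ by at most
$\eta$. We fix $\eta>0$ so small that all of them are admissible. For
$\theta\in B$ we write $\theta_s(i,r)=\mu_ig_i(r)$ as in (\ref{data}), use this
family $g$ in the model, and set
\begin{equation}
u_i=2-\frac{i}{V+1}\in(1,2],\qquad e_i=-\epsilon^su_i,\qquad
\gamma_i=\epsilon^{s+2}(1+u_i)^2\mu_i\qquad(i\in I_s).
\label{param}
\end{equation}
Below, the constants in $O(\cdot)$ may depend on $V,M,K,m$, but not on $\theta$.

The $e_i$ are increasing, and the moduli of two of them from different ranges
differ by a factor of at least $2$. Hence $|e_j-e_i|\ge|e_j|/(2V+2)$ for all
$i\ne j$. Since $\gamma_j/|e_j|\le9\epsilon^2\mu_j$, it follows that
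$\Gamma\le18(V+1)K\epsilon^2$. Condition (\ref{Gamma}) therefore holds on all of
$B$ if $\epsilon$ is small.

The $s$th traffic state is obtained for $\lambda=\epsilon^s$. Let $z_s$ be the
corresponding solution of (\ref{secular}), and put $\rho_s=1/(l+\bar d(z_s))$.
From $0<\phi_j\le1/|e_j|$ we get $0<z_s-1\le9K\epsilon^2$, so that $\Lambda_a$
and $\Lambda_g$ are $1+O(\epsilon^2)$. The ratio $\phi_j/\phi_i$ drops out of
the diagonal entries of (\ref{tilt}), and at $z=z_s$ we find
\begin{equation}
Q^z_{ii}(i)=1-O(\epsilon),\qquad W^z_{ii}(r)=g_i(r)+O(\epsilon^2).
\label{diag}
\end{equation}
For $i\in I_q$ we have $\phi_i\le\epsilon^{-\min(s,q)}$. Hence
\begin{equation}
\gamma_i\phi_i^2=\epsilon^{2-s}\mu_i\quad(q=s),\qquad
\gamma_i\phi_i^2\le9\,\epsilon^{2-s+|q-s|}\mu_i\quad(q\ne s),
\label{select}
\end{equation}
and $p_i=\mu_i+O(\epsilon)$ for $i\in I_s$. In this way the density selects the
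velocity range.

We call a time step \emph{quiet} for car $n$ if
$b_n=b_n'=w_n=b_{n+1}=b_{n+1}'=w_{n+1}=i$ for some $i\in I_s$. By
(\ref{zigzag}), (\ref{diag}) and (\ref{select}), a step is quiet with given $i$
and $r_n=r$ with probability
\begin{equation}
p_i\,[Q^z_{ii}(i)]^2\,W^z_{ii}(r)=\theta_s(i,r)+O(\epsilon).
\label{quiet}
\end{equation}
Summing over $i$ and $r$, we see that a step fails to be quiet with probability
$O(\epsilon)$. By stationarity and the union bound, the $m$ steps which enter
$v_n(t+1)$ and $d_n(t)$ are all quiet with probability $1-O(\epsilon)$. A quiet
step changes neither $b_n$ nor $D_n$. These $m$ steps then have the same $i$ and
$r$, so that $v=i$ and $d=i+r$.

Let $\Phi(\theta)_s(i,r)$ be the left-hand side of (\ref{main}) for the model
built from $\theta$. In the stationary state $0\le r_n\le M$. By (\ref{safe})
this implies $0\le d-v\le M$ and hence
$0\le\lfloor d\rfloor-\lfloor v\rfloor\le M$. So each $\Phi(\theta)_s$ is a
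normalized histogram on the same bins as $P_s$. We have just shown that
\begin{equation}
\max_{s,i,r}\bigl|\Phi(\theta)_s(i,r)-\theta_s(i,r)\bigr|\le C\epsilon
\qquad\text{for all }\theta\in B .
\label{close}
\end{equation}
For fixed $\epsilon$ the map $\Phi$ is continuous. Indeed, $m$ steps of one car
involve only finitely many cars ahead. Their distribution is a finite sum of
products of the probabilities (\ref{rule}) and (\ref{limit}), and by
(\ref{signs}) the set of non-zero denominators in (\ref{rule}) does not depend
on $\theta$.

Now let $C\epsilon\le\eta$. Then $\theta\mapsto P+\theta-\Phi(\theta)$ maps the
compact convex set $B$ continuously into itself. By Brouwer's theorem it has a
fixed point, and at this point $\Phi(\theta)=P$. This is (\ref{main}), for all
$s$ simultaneously. Furthermore $\theta=P+O(\epsilon)$ by (\ref{close}). From
(\ref{quiet}) we conclude that $\bar d(z_s)$ equals the mean gap of $P_s$ up to
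$O(\epsilon)$. The recorded velocity lies in $I_s$ with probability
$1-O(\epsilon)$. For small enough $\epsilon$ this proves (c), and the theorem.

The single-vehicle quantities studied in~\cite{bl} follow from (\ref{main}). The
time-headway of a record with $i\ge1$ is $(i+r)/i$, and the OV curve is the mean
of $i$ at fixed $i+r$. Both are determined by the histogram. They therefore
coincide with those of the data in each traffic state. This includes the
positions and weights of the peaks in the time-headway distribution, and any
saturation of the OV curve at a state-dependent velocity. With $K=V+1$ one can
likewise prescribe the gap distribution at every single velocity, and with it
$V+1$ points of the fundamental diagram to arbitrary accuracy.

An induction loop samples cars with a weight proportional to $v$. This can be
taken into account exactly. In the definition of $\Phi$ we give a record the
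weight $v/\lfloor v\rfloor$ if $v\ge1$, and the weight $1$ otherwise. This weight
lies in $[1,2]$ and equals $1$ after $m$ quiet steps, so the proof is unchanged.
At the resulting fixed point the loop histogram for $i\in I_s$, $i\ge1$, is
exactly proportional to $iP_s(i,r)$.

Histograms with empty bins, or with only a weak order $g_i^\le\ge g_j^\le$, are
reproduced to arbitrary accuracy. It suffices to increase $M$ by $2$ and to mix
$\mu$ with a little of the uniform distribution and $g$ with a little of an
ordered family. For example, let the time-headway $t_h\ge1$ have any bounded
distribution, independent of the velocity. Then $r=\lfloor i(t_h-1)\rfloor$ is
non-decreasing in $i$, and the weak order holds automatically. Up to this
rounding, any velocity distribution can thus be combined with any such
time-headway distribution.

The weak order cannot be dropped by choosing a different matrix $W$ in our
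construction. Let $W\ge0$ be any finitely supported matrix which satisfies
(\ref{commute}) with $Q=H[a]$, and whose row sums $g_i(r)=\sum_jW_{ij}(r)$ are
probability distributions. As $z\to\infty$, $z^{-V}\hat Q(z)$ tends to the
diagonal matrix with the distinct entries $a_i(V)$. For large $z$ the spectrum
of $\hat Q$ is therefore simple, and $\hat W-\hat H[g]$, which commutes with
$\hat Q$, is diagonal in the basis (\ref{eigen}). This basis is orthogonal with
respect to the weights $\gamma_i$. The constant vector has a non-zero component
along each of its elements, because $\sum_i\gamma_i\phi_i=z-1\ne0$. Since
$\hat W-\hat H[g]$ annihilates the constant vector, it vanishes. Hence $W=H[g]$,
and $W\ge0$ forces $g_i^\le\ge g_j^\le$ for $i<j$.

To summarize, a single CA with local interactions and bounded acceleration and
braking reproduces any admissible single-vehicle data exactly, in several
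traffic states at once. Its stationary state and its fundamental diagram are
known in closed form at the same time. An update requires one draw from a fixed
table and one running sum per car, so the model remains suitable for large
systems. The price is a larger number of parameters than in the BL model,
essentially one for each bin of the data.

The result has limits. The traffic states must occupy separate velocity ranges,
and time-headways below one time step are excluded, so the step has to be chosen
accordingly. We have not tested the order condition on a particular measurement.
Dense platoons in free flow may violate it at the smallest gaps, and then only an
ordered approximation of the data is reproduced. Our proof uses weak noise, for
which velocity changes are rare and neighbouring cars are strongly synchronized.
It makes no statement about the outflow of jams, the cross-covariance of flow and
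density, or the patterns at bottlenecks. Whether such dynamical quantities can be
prescribed together with the single-vehicle data remains open.

\begin{thebibliography}{99}

\bibitem{review} D.~Chowdhury, L.~Santen and A.~Schadschneider,
Phys. Rep. {\bf 329}, 199 (2000).

\bibitem{nasch} K.~Nagel and M.~Schreckenberg,
J. Physique I {\bf 2}, 2221 (1992).

\bibitem{vdr} R.~Barlovic, L.~Santen, A.~Schadschneider and M.~Schreckenberg,
Eur. Phys. J. B {\bf 5}, 793 (1998).

\bibitem{neubert} L.~Neubert, L.~Santen, A.~Schadschneider and M.~Schreckenberg,
Phys. Rev. E {\bf 60}, 6480 (1999).

\bibitem{bl} W.~Knospe, L.~Santen, A.~Schadschneider and M.~Schreckenberg,
J. Phys. A {\bf 33}, L477 (2000); arXiv:cond-mat/0012204.

\bibitem{test} W.~Knospe, L.~Santen, A.~Schadschneider and M.~Schreckenberg,
Phys. Rev. E {\bf 70}, 016115 (2004).

\bibitem{kkw} B.~S.~Kerner, S.~L.~Klenov and D.~E.~Wolf,
J. Phys. A {\bf 35}, 9971 (2002).

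\bibitem{jiangwu} R.~Jiang and Q.-S.~Wu, J. Phys. A {\bf 36}, 381 (2003).

\bibitem{lee} H.~K.~Lee, R.~Barlovic, M.~Schreckenberg and D.~Kim,
Phys. Rev. Lett. {\bf 92}, 238702 (2004).

\bibitem{tian} J.~Tian {\em et al.}, \emph{Cellular automaton model simulating
spatiotemporal patterns, phase transitions and evolution concavity in traffic
flow}, arXiv:1507.04054.

\bibitem{tianreview} J.~Tian {\em et al.}, \emph{Cellular automata approach to
synchronized traffic flow modelling}, arXiv:1805.05555.

\bibitem{zhou} S.~Zhou, S.~Zheng, J.~Ding, R.~Jiang and J.~Tian, \emph{A strictly
proper scoring-rule theory for calibrating stochastic car-following models},
arXiv:2609.04988.

\bibitem{bragone} F.~Bragone and M.~Barreau, \emph{Learning traffic flow dynamics
with stochastic physics-informed neural cellular automata}, arXiv:2610.09946.

\bibitem{ssni} M.~Schreckenberg, A.~Schadschneider, K.~Nagel and N.~Ito,
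Phys. Rev. E {\bf 51}, 2939 (1995).

\bibitem{furtlehner} C.~Furtlehner, J.-M.~Lasgouttes and M.~Samsonov,
\emph{One-dimensional particle processes with acceleration/braking asymmetry},
arXiv:1109.1761.

\bibitem{dai} Y.~E.~Dai, A.~Schadschneider and M.~Schreckenberg, \emph{An improved
car-oriented mean-field theory for stochastic traffic flow models},
arXiv:2608.04731.

\bibitem{krbalek} M.~Krb\'alek and D.~Helbing, Physica A {\bf 333}, 370 (2004).

\bibitem{emz} M.~R.~Evans, S.~N.~Majumdar and R.~K.~P.~Zia,
J. Phys. A {\bf 37}, L275 (2004).

\bibitem{waclaw} B.~Waclaw, J.~Sopik, W.~Janke and H.~Meyer-Ortmanns,
\emph{Pair-factorized steady states on arbitrary graphs}, arXiv:0904.0355.

\bibitem{gipps} P.~G.~Gipps, Transp. Res. B {\bf 15}, 105 (1981).

\bibitem{casse} J.~Casse and J.-F.~Marckert,
Stoch. Proc. Appl. {\bf 125}, 3458 (2015).

\bibitem{shastry} B.~S.~Shastry, J. Phys. A {\bf 38}, L431 (2005).

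\bibitem{owusu} H.~K.~Owusu, K.~Wagh and E.~A.~Yuzbashyan,
J. Phys. A {\bf 42}, 035206 (2009); arXiv:0807.0259, Eqs.~(21) and (38)--(40).

\bibitem{menon} G.~Menon, \emph{Complete integrability of shock clustering and
Burgers turbulence}, arXiv:1102.2418.

\end{thebibliography}

\end{document}
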